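\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M^{3\times3}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q_p}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathsf F}
\newcommand{\sU}{\mathsf U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\langle\nu,#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
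\allowdisplaybreaks

\begin{document}

\title[Thermoelasticity with singular free energy]{Measure-valued solutions for adiabatic thermoelasticity with a free energy that blows up under compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thermoelasticity; Measure-valued solutions; Relative entropy; Quasiconvexity; Positive Jacobian}

\begin{abstract}
We prove that a Lipschitz solution of three-dimensional adiabatic thermoelasticity is unique and stable among dissipative measure-valued solutions, with no polynomial upper bound on the free energy. The free energy may blow up as $\det F\to0^+$. It need only be strongly quasiconvex, in the sense of gradient Young measures, at the states visited by the Lipschitz solution, and the non-strict form of this condition is necessary for uniqueness of constant states. For singular energies the momentum is balanced in the deformed configuration, and we construct global solutions in this class from arbitrary data of finite energy. Compressible neo-Hookean materials are covered in the class of non-cavitating solutions.
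\end{abstract}

\maketitle

\section{Introduction}

Measure-valued solutions \cite{DiP85} exist globally for many systems of conservation laws. They carry little information, so it is important to know that they reduce to the classical solution whenever there is one. The usual tool is the relative entropy of Dafermos \cite{Daf79} and DiPerna \cite{DiP79}, which was adapted to measure-valued solutions in \cite{BDS,DST}. In elasticity, the resulting theorems assume a polynomial upper bound on the energy. They therefore exclude materials for which compression to zero volume costs infinite energy. In this article we remove the upper bound.

A motion $y(x,t)$ and a temperature $\theta(x,t)>0$ of an adiabatic thermoelastic body satisfy
\begin{equation}\label{sys}
\partial_tF=\nabla v,\qquad \partial_tv=\dv\Sigma,\qquad
\partial_t\big(\tfrac12|v|^2+e\big)=\dv(\Sigma^Tv)+r ,
\end{equation}
where $F=\nabla y$, $v=\partial_ty$ and $r$ is the heat supply. The free energy $\psi(F,\theta)$ determines the Piola stress, the Kirchhoff stress, the entropy and the internal energy:
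\begin{equation}\label{const}
\Sigma=\psi_F,\qquad \tau=\Sigma F^T,\qquad \eta=-\psi_\theta,\qquad e=\psi+\theta\eta .
\end{equation}
A model to keep in mind is
\begin{equation}\label{model}
\psi=c_1|F|^2+c_2|F|^3+J^2+J^{-1}-c_3\,\theta\log J-\theta\log\theta,\qquad J=\det F>0,
\end{equation}
with $c_1>0$ and $c_2,c_3\ge0$. For $c_2=0$ it is a compressible neo-Hookean material. Here $e$ does not control $\Sigma$, which contains the term $J^{-2}\cof F$. An energy bound thus neither gives a meaning to $\dv\Sigma$ nor bounds the remainder in the usual relative entropy inequality. On the other hand, $e$ does control $\tau$. This is the condition under which Ball \cite{Ball} showed that static minimizers satisfy the equilibrium equations in the deformed configuration.

Christoforou, Galanopoulou and Tzavaras \cite[Theorem 5.1]{CGT} proved measure-valued versus strong uniqueness for \eqref{sys} when $\psi$ is a strictly convex function of the minors $\Phi(F)=(F,\cof F,\det F)$ and the energy is comparable to $|F|^p+\theta^\ell$ at infinity, with $p\ge4$. Galanopoulou, Koumatos and Vikelis \cite{GKV}, following the isothermal results of \cite{KS,KV}, replaced polyconvexity by strong quasiconvexity. They too assume that the energy is defined on all matrices and has two-sided polynomial growth.

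Our main result, Theorem \ref{main}, gives uniqueness and stability for free energies that may be singular at $\det F=0$ and may grow arbitrarily fast, provided the energy controls the stress. The only convexity required in $F$ is a strong form of Jensen's inequality for gradient Young measures, at the states taken by the Lipschitz solution. For energies of $p$-growth this follows from the usual strong quasiconvexity, and Proposition \ref{nec} shows that its non-strict form is necessary. For polyconvex energies the theorem allows $p\ge3$, and $p\ge2$ if cavitation is excluded. It contains the theorem of \cite{CGT}; see Remark \ref{compare}. Theorem \ref{exist} supplies global solutions in the class where uniqueness is proved. Both theorems apply to \eqref{model}. For singular energies the momentum balance is taken in its spatial weak form, and we make no claim about solutions of the referential weak form alone.

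The proof has two main ingredients. The first is a relative entropy inequality in which the two solutions are compared at the same point of \emph{space}. Its remainder involves $\tau$ in place of $\Sigma$, and its derivation uses neither convexity, nor the transport identities for the minors, nor invertibility of the weak motion. The second is a G\aa rding inequality without an upper growth bound. Cut-off arguments do not preserve $\det F>0$, so we first support $\psi$ from below, to second order, by a finite quasiconvex function. The construction starts from Kristensen's approximation of closed quasiconvex integrands \cite{Kri} and improves it to $C^2$ convergence by averaging over linear changes of the spatial variable. The remaining localization is of the kind used in \cite{Daf86,KS,KV}.

The spatial form of polyconvex elastodynamics was symmetrized by Wagner \cite{Wag}. Recently LeFloch \cite{LeF} developed a spatial theory of relativistic polyconvex elastodynamics. It includes local existence and weak--strong stability for entropy weak solutions with cavitation, and estimates that combine the relative entropy with the displacement of material points, as ours do. The present results concern the thermomechanical system, do not require polyconvexity, and come with global existence. Global measure-valued solutions of \eqref{sys} for convex energies of quadratic growth are constructed in \cite{KTV}, and a scheme preserving $\det F>0$ for radial motions is given in \cite{MT}.

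Section \ref{s2} defines the solutions, and Section \ref{s3} collects the facts on Young measures and the convexity conditions. The relative entropy inequality is derived in Section \ref{s4}. Section \ref{s5} contains the G\aa rding inequality and the uniqueness theorem, and Appendix \ref{app} the existence theorem. We take $r=0$ except in Theorem \ref{heat}.

\section{Measure-valued solutions for adiabatic thermoelasticity}\label{s2}

Let $\T^3=\R^3/\mathbb Z^3$ and $Q_T=\T^3\times(0,T)$. Integrals in $x$ are over $\T^3$ unless a domain is shown, $\|\cdot\|$ is the norm of $L^2(\T^3)$, and repeated indices are summed. We fix a matrix $A$ and consider motions for which $y-Ax$ is periodic. The free energy is defined on $\cO\times(0,\infty)$, and we treat two cases together.
\begin{itemize}
\item[(R)] The \emph{referential} case: $\cO=\M$ and $A$ is arbitrary.
\item[(S)] The \emph{spatial} case: $\cO=\{F:\det F>0\}$ and $A\in\cO$. The deformed configuration is the torus $\T_A=\R^3/A\mathbb Z^3$, with variable $z$.
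\end{itemize}
Write $U=(F,\theta)$ and
\[
h(U)=1+|e(U)|+|\eta(U)|,\qquad h(F)=h(F,1).
\]
The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $\psi\in C^3(\cO\times(0,\infty))$ and $\psi_{\theta\theta}<0$.
\item[(H2)] There is $p\ge2$ such that, for each fixed $\theta>0$, $\psi(F,\theta)\ge c_\theta|F|^p-C_\theta$ with $c_\theta>0$. In case (S), also $\psi(F,\theta)\to\infty$ as $\det F\to0^+$.
\item[(H3)] $|\Sigma(U)|\le Ch(U)$ in case (R), and $|\tau(U)|\le Ch(U)$ in case (S).
\end{itemize}

Data $(y^0,v^0,\theta^0)$ have \emph{finite energy} if $y^0-Ax\in W^{1,p}(\T^3)$, $v^0\in L^2$, the state $U^0=(\nabla y^0,\theta^0)$ lies in $\cO\times(0,\infty)$ a.e., and $h(U^0)\in L^1$. We put $\eta^0=\eta(U^0)$ and $E^0=\int(\frac12|v^0|^2+e(U^0))\,dx$. The variable of a Young measure is denoted by $\lambda=(\lambda_F,\lambda_v,\lambda_\theta)$, and $\lambda_U=(\lambda_F,\lambda_\theta)$. Constitutive functions inside an average are evaluated at $\lambda_U$.

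\begin{definition}\label{def}
A \emph{dissipative measure-valued solution} with data of finite energy is a pair $(y,\nu)$. Here
\[
y-Ax\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;W^{1,p}),\qquad y(\cdot,0)=y^0,
\]
and $\nu=(\nu_{x,t})$ is a measurable family of probability measures on $\cO\times\R^3\times(0,\infty)$ with
\[
\av{|\lambda_v|^2+h}\in L^\infty(0,T;L^1),\qquad \av{\lambda_F}=\nabla y=:F,\qquad\av{\lambda_v}=\partial_ty=:v .
\]
The entropy production and the energy defect are nonnegative almost everywhere:
\begin{equation}\label{sg}
\sigma:=\av{\eta}-\eta^0\ge0,\qquad
\gamma(t):=E^0-\int\av{\tfrac12|\lambda_v|^2+e}\,dx\ge0 .
\end{equation}
Finally, there is $C_0\ge0$ for which momentum is balanced in the following sense. In case (R), for all $\phi\in C^1_c(\T^3\times[0,T);\R^3)$,
\begin{equation}\label{momR}
\Big|\int v^0\cdot\phi(x,0)\,dx+\iint_{Q_T}\big(v\cdot\partial_t\phi-\av{\Sigma}:\nabla\phi\big)\Big|\le C_0\int_0^T\|\nabla\phi(t)\|_\infty\gamma(t)\,dt .
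\end{equation}
In case (S), for all $\phi\in C^1_c(\T_A\times[0,T);\R^3)$,
\begin{multline}\label{momS}
\Big|\int v^0\cdot\phi(y^0,0)\,dx+\iint_{Q_T}\big(v\cdot\partial_t\phi+\av{\lambda_v\otimes\lambda_v-\tau}:\nabla\phi\big)\Big|\\
\le C_0\int_0^T\|\nabla\phi(t)\|_\infty\gamma(t)\,dt ,
\end{multline}
where the derivatives of $\phi$ on the left are evaluated at $(y(x,t),t)$.
\end{definition}

\begin{remark}
(1) The integrals in \eqref{momS} arise on testing the momentum equation with $\phi(y(x,t),t)$. They form the weak version of Cauchy's law of motion, pulled back to the reference configuration. The right-hand side allows concentrations of the momentum flux that are dominated by the energy defect, as for energy-variational solutions \cite{EL}.

(2) The solutions of \cite{CGT}, with no initial oscillation or concentration, satisfy the definition in case (R) with $A=0$ and $C_0=0$. The inequalities \eqref{sg} follow by integrating their entropy inequality and energy equation in time.

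(3) If $\Sigma,\eta,e$ extend continuously to $\theta=0$, one may let $\nu$ charge that set. The pointwise inequalities used below persist by continuity.
\end{remark}

\section{Young measures and convexity conditions}\label{s3}

We first record what (H1) and (H2) give.

\begin{lemma}\label{basic}
Let $\bar\theta,\theta'$ range over a compact subset of $(0,\infty)$. For all $U=(F,\theta)\in\cO\times(0,\infty)$,
\begin{gather}
c\,h(U)-C\le e(U)-\bar\theta\eta(U)\le Ch(U),\label{b1}\\
|F|^p\le Ch(F),\qquad h(F,\bar\theta)\le Ch(U),\qquad c\,h(F)-C\le\psi(F,\bar\theta)\le Ch(F),\label{b2}\\
|\psi(F,\bar\theta)-\psi(F,\theta')|\le C|\bar\theta-\theta'|\,h(F).\label{b3}
\end{gather}
The sublevel sets of $h(F)$ are compact subsets of $\cO$.
\end{lemma}

\begin{proof}
Concavity in $\theta$ gives
\begin{equation}\label{conc}
\psi(F,s)\le e(U)-s\,\eta(U)\qquad\text{for all }s>0 .
\end{equation}
Fix $s_->0$ below and $s_+$ above the compact set. By (H2), $e-s_\pm\eta\ge-C$. Choosing the sign according to the sign of $\eta$, we get $e-\bar\theta\eta\ge c|\eta|-C$. Since $|e|\le|e-\bar\theta\eta|+C|\eta|$, this proves \eqref{b1}. Using \eqref{b1} at $\theta=\bar\theta$ and then \eqref{conc}, we obtain $h(F,\bar\theta)\le C\psi(F,\bar\theta)+C\le Ch(U)$. In particular $h(F,\bar\theta)$ and $h(F)$ are comparable. The other claims follow from (H2) and $\psi_\theta=-\eta$.
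\end{proof}

For $\bar U=(\bar F,\bar\theta)$ in a compact subset of $\cO\times(0,\infty)$ we measure distances by
\[
d(F,\bar F)=\min\{1,|F-\bar F|^2\}\,h(F),\qquad d(U,\bar U)=\min\{1,|U-\bar U|^2\}\,h(U).
\]
With $V(\xi)=|\xi|^2+|\xi|^p$, the bounds \eqref{b2} give
\begin{equation}\label{Vd}
V(F-\bar F)\le Cd(F,\bar F),\qquad d(F,\bar F)\le Cd(U,\bar U).
\end{equation}
We shall often use the following consequence of Taylor's formula, and its analogue for functions of $F$ alone.
\begin{itemize}
\item[(T)] If $|f|\le Ch$, $f(\bar U)=0$, $Df(\bar U)=0$, and $|D^2f|\le C$ on a ball of fixed radius about $\bar U$, then $|f(U)|\le C'd(U,\bar U)$.
\end{itemize}
For a function of $F$ we write $f(F|\bar F)=f(F)-f(\bar F)-Df(\bar F):(F-\bar F)$, and we put
\[
\psi(F|\bar U)=\psi(F,\bar\theta)-\psi(\bar U)-\Sigma(\bar U):(F-\bar F).
\]

Let $\cQ$ be the set of quasiconvex functions $G:\M\to\R$ with $|G(F)|\le C(1+|F|^p)$. We use three standard facts; see \cite{Dac} for the first two and \cite{KP,Mul} for the third.
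\begin{itemize}
\item[(F1)] Each $G\in\cQ$ satisfies $|G(F)-G(F')|\le C(1+|F|+|F'|)^{p-1}|F-F'|$, and $\int_QG(F+\nabla\varphi)\ge|Q|G(F)$ for all cubes $Q$ and all $\varphi\in W^{1,p}_0(Q)$.
\item[(F2)] If $Z$ is continuous and $0\le Z\le C(1+|F|^p)$, its quasiconvex envelope is $F\mapsto\inf\{\int_{(0,1)^3}Z(F+\nabla\varphi):\varphi\in C_c^\infty((0,1)^3)\}$.
\item[(F3)] If $\varphi_j\rightharpoonup\varphi$ in $W^{1,p}$ and $\nabla\varphi_j$ generates the Young measure $(\mu_x)$, then $\la\mu_x,G\ra\ge G(\nabla\varphi(x))$ a.e.\ for every $G\in\cQ$.
\end{itemize}
Let $\cY(F)$ be the set of probability measures $\mu$ on $\M$ with finite $p$-th moment such that $\la\mu,G\ra\ge G(F)$ for all $G\in\cQ$. By \cite{KP} these are the homogeneous $W^{1,p}$ gradient Young measures with barycentre $F$.

\begin{definition}
Let $U_*=(F_*,\theta_*)\in\cO\times(0,\infty)$. We say that (Q) holds at $U_*$ if there is $c>0$ such that, for all $\mu\in\cY(F_*)$ with $\mu(\cO)=1$,
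\begin{equation}
\la\mu,\psi(\cdot,\theta_*)\ra\ge\psi(U_*)+c\,\big\la\mu,\min\{1,|\cdot-F_*|^2\}\big\ra. \tag{Q}
\end{equation}
We say that (P) holds at $U_*$ if there are $a\in\R^{19}$ and $c>0$ such that, for all $F\in\cO$,
\begin{equation}
\psi(F,\theta_*)\ge\psi(U_*)+a\cdot(\Phi(F)-\Phi(F_*))+c\min\{1,|F-F_*|^2\}. \tag{P}
\end{equation}
\end{definition}

Condition (Q) is a strong, pointwise form of Pedregal's closed quasiconvexity \cite{Ped}. It follows from (P) when $p\ge3$, because then $\pm\Phi\in\cQ$ componentwise. It survives the addition to $\psi$ of an element of $\cQ$, so it does not entail polyconvexity.

Definition \ref{def} does not yet express that the oscillations of $F$ are those of a gradient. We shall impose one of the following conditions on $(y,\nu)$.
\begin{itemize}
\item[(G)] For every $G\in\cQ$, $\av{G(\lambda_F)}\ge G(\nabla y)$ a.e.
\item[(M)] $\av{\Phi(\lambda_F)}=\Phi(\nabla y)$ a.e.
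\item[(N)] (Case (S) only.) $\av{\cof\lambda_F}=\cof\nabla y$ a.e., and for a.e.\ $t$,
\begin{equation}\label{nocav}
\int g(y)\av{\det\lambda_F}\,dx=\int_{\T_A}g\,dz\qquad\text{for all }g\in C(\T_A).
\end{equation}
\end{itemize}
For $p\ge3$, (G) implies (M). Identity \eqref{nocav} says that the body fills space without cavities. A condition of this kind is to be expected for $p<3$, where cavitation is a known source of nonuniqueness \cite{PS}.

\section{The averaged relative entropy inequality}\label{s4}

A \emph{Lipschitz solution} is a pair $(\bar y,\bar\theta)$, with $\bar y-Ax$ periodic, such that $\bar F,\bar v,\bar\theta$ are Lipschitz on $\T^3\times[0,T]$, the range $\cK$ of $\bar U=(\bar F,\bar\theta)$ lies in $\cO\times(0,\infty)$, and \eqref{sys} holds a.e. For $r=0$ the energy equation then amounts to $\partial_t\bar\eta=0$. We fix such a solution, and a dissipative measure-valued solution with $\eta^0\in L^2$. Put $w=y-\bar y$.

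The relative entropy density is
\begin{align*}
I(\lambda|\bar v,\bar U)&=\tfrac12|\lambda_v-\bar v|^2+e(\lambda_U)-\bar\theta\eta(\lambda_U)-\psi(\bar U)-\bar\Sigma:(\lambda_F-\bar F)\\
&=\tfrac12|\lambda_v|^2+e(\lambda_U)-\big(\lambda_v\cdot\bar v+\bar\Sigma:\lambda_F+\bar\theta\eta(\lambda_U)+\bar m\big),
\end{align*}
where $\bar m=\psi(\bar U)-\bar\Sigma:\bar F-\frac12|\bar v|^2$. By (T),
\begin{equation}\label{Iup}
|I(\lambda|\bar v,\bar U)|\le\tfrac12|\lambda_v-\bar v|^2+Cd(\lambda_U,\bar U).
\end{equation}
We keep the entropy production and the energy defect in the functional, and set
\begin{equation}\label{H}
\begin{aligned}
\cH(t)&=\int\big(\av{I(\lambda|\bar v,\bar U)}+\bar\theta\sigma\big)dx+\gamma(t)\\
&=E^0-\int\big(v\cdot\bar v+\bar\Sigma:F+\bar\theta\eta^0+\bar m\big)dx .
\end{aligned}
\end{equation}
The distance between the solutions and the distance between their data are
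\begin{align*}
\Delta(t)&=\int\big(\av{|\lambda_v-\bar v|^2+d(\lambda_U,\bar U)}+\sigma+|w|^2\big)dx+\gamma(t),\\
\Delta^0&=\int\big(|v^0-\bar v^0|^2+d(U^0,\bar U^0)+|\eta^0-\bar\eta^0|^2+|y^0-\bar y^0|^2\big)dx .
\end{align*}
Note that $\Delta\in L^\infty(0,T)$. Let $\cH^0$ be the second line of \eqref{H} evaluated on the data. By \eqref{Iup}, $\cH^0\le C\Delta^0$.

\begin{proposition}\label{rei}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{reieq}
\cH(t)\le C\Delta^0+C\int_0^t\Delta\,dt'+C\|w(t)\|\,\Delta(t)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\delta F,\delta\theta)$ and $(\dot F,\dot\theta)$ be two increments at a state, and let $(\delta\Sigma,\delta\eta)$ and $(\dot\Sigma,\dot\eta)$ be the corresponding linearized increments of $(\Sigma,\eta)$. The symmetry of $D^2\psi$ reads
\begin{equation}\label{maxwell}
\delta\Sigma:\dot F-\dot\Sigma:\delta F-\dot\theta\,\delta\eta=-\dot\eta\,\delta\theta .
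\end{equation}
Steps 1--4 treat case (S), and Step 5 treats case (R).

\textbf{Step 1.} \emph{An inequality for arbitrary smooth fields.}
Let $\Xi=(u,S,\vartheta,m,q)$ be smooth fields on $\T_A\times[0,T)$, with $u,q$ vectors, $S$ a matrix and $\vartheta,m$ scalars. Under integrals in $x$, they and their derivatives are evaluated at $(y(x,t),t)$. Write $D_v=\partial_t+v\cdot\nabla_z$ and $\partial_j=\partial/\partial z_j$. Then
\begin{gather*}
\frac d{dt}\int S:F\,dx=\int\big(D_vS:F-v_iF_{j\alpha}\partial_jS_{i\alpha}\big)dx,\\
\frac d{dt}\int(\vartheta\eta^0+m)\,dx=\int(\eta^0D_v\vartheta+D_vm)\,dx,\qquad
\int F_{j\alpha}\partial_jq_\alpha\,dx=0 .
\end{gather*}
For smooth $y$ these follow from the chain rule and integration by parts. They extend to our $y$ by mollification, since each term contains at most two unbounded factors, both in $L^2$. The differentiated integrals are continuous up to $t=0$, because $y$ is continuous in time in $L^2$ and weakly continuous in $W^{1,2}$.

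Put $\cL[\Xi](t)=\int(v\cdot u+S:F+\vartheta\eta^0+m)\,dx$, and let $\cL^0[\Xi]$ be its value on the data. Use \eqref{momS} with $\phi=\zeta(t)u$, let $\zeta$ tend to the indicator function of $[0,t]$, and add the three identities. For a.e.\ $t$ we obtain
\begin{equation}\label{Lineq}
\cL[\Xi](t)\ge\cL^0[\Xi]+\int_0^t\!\!\int\Lambda[\Xi]\,dx\,dt'-C_0\int_0^t\|\nabla u\|_\infty\gamma\,dt',
\end{equation}
where, with $L=\nabla u$,
\begin{multline*}
\Lambda[\Xi]=\av{\lambda_v\cdot(\partial_tu+L\lambda_v)-\tau:L}+D_vS:F-v_iF_{j\alpha}\partial_jS_{i\alpha}\\
+\eta^0D_v\vartheta+D_vm+F_{j\alpha}\partial_jq_\alpha .
\end{multline*}
The expression $\Lambda[\Xi]$ is linear in $\Xi$, with coefficients that depend only on $\nu_{x,t}$ and $\eta^0(x)$.

\textbf{Step 2.} \emph{The fields of the Lipschitz solution.}
Since $\bar F^{-1}$ is bounded, Hadamard's theorem shows that $\bar y(\cdot,t)$ is a diffeomorphism of $\R^3$. It induces a diffeomorphism $\T^3\to\T_A$ whose inverse is Lipschitz in $(z,t)$. Let $u,\sF,\vartheta,S,s,m$ be the quantities $\bar v,\bar F,\bar\theta,\bar\Sigma,\bar\eta,\bar m$ expressed as functions of $(z,t)$. Put $\sU=(\sF,\vartheta)$ and $q_\alpha=u_iS_{i\alpha}$. These fields are Lipschitz. With a dot denoting $\partial_t+u\cdot\nabla_z$, they satisfy a.e.
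\begin{equation}\label{euler}
\dot\sF=L\sF,\qquad\dot u_i=\sF_{j\alpha}\partial_jS_{i\alpha},\qquad\dot s=0,\qquad
dm=-\sF:dS-s\,d\vartheta-u\cdot du .
\end{equation}

Fix a point $(z,t)$ where the fields are differentiable and \eqref{euler} holds. We evaluate $\Lambda[\Xi]$ there, treating the measure $\nu$ and the number $\eta^0\le\av\eta$ as parameters unrelated to $(z,t)$. Insert the formula for $dm$, and use
\[
F_{j\alpha}\partial_jq_\alpha=S:LF+u_iF_{j\alpha}\partial_jS_{i\alpha},\qquad \tau(\lambda_U):L=\Sigma(\lambda_U):L\lambda_F .
\]
This gives
\begin{multline*}
\Lambda[\Xi]=\av{(\lambda_v-u)\cdot(\partial_tu+L\lambda_v)}-(v-u)_iF_{j\alpha}\partial_jS_{i\alpha}\\
-\av{(\Sigma-S):L\lambda_F}+D_vS:(F-\sF)+(\eta^0-s)D_v\vartheta .
\end{multline*}
Now $\partial_tu+L\lambda_v=\dot u+L(\lambda_v-u)$, and $\eta^0-s=\av{\eta-s}-\sigma$. Using the equation for $\dot u$, we arrive at
\begin{multline}\label{Lam}
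\Lambda[\Xi]=-\av f-\dot\vartheta\sigma+\av{(\lambda_v-u)\cdot L(\lambda_v-u)}-(v-u)_i(F-\sF)_{j\alpha}\partial_jS_{i\alpha}\\
+(v-u)_j\big(\partial_jS:(F-\sF)+(\eta^0-s)\partial_j\vartheta\big),
\end{multline}
where
\[
f(\lambda_U)=(\Sigma(\lambda_U)-S):L\lambda_F-\dot S:(\lambda_F-\sF)-\dot\vartheta\,(\eta(\lambda_U)-s).
\]
The Piola stress of the weak solution enters $f$ only through $\tau(\lambda_U):L$. Hence $|f|\le Ch$ by (H3) and \eqref{b2}. Also $f(\sU)=0$, and \eqref{maxwell} together with $L\sF=\dot\sF$ gives
\begin{equation}\label{Df}
Df(\sU)(\delta F,\delta\theta)=-\dot s\,\delta\theta=0 .
\end{equation}
So $|f|\le Cd(\lambda_U,\sU)$ by (T). The terms after $\dot\vartheta\sigma$ in \eqref{Lam} are quadratic, and \eqref{Vd} yields
\begin{equation}\label{ptw}
-\Lambda[\Xi](z,t)\le CR(z,t),\qquad R=\av{|\lambda_v-u|^2+d(\lambda_U,\sU)}+|\eta^0-s|^2+\sigma .
\end{equation}
This holds outside a null set of points $(z,t)$ that does not depend on the parameters.

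\textbf{Step 3.} \emph{Mollification.}
Let $\Xi^\eps$ be a mollification of $\Xi$ in $(z,t)$, using only later times. With the parameters frozen, $\Lambda[\Xi^\eps]$ is the mollification of $\Lambda[\Xi]$. The function $R$ is Lipschitz in $(z,t)$ with constant $C(\av{|\lambda_v|^2+h}+|\eta^0|)$. Therefore, at \emph{every} point $(z,t)$ with $t<T-\eps$,
\[
-\Lambda[\Xi^\eps](z,t)\le CR(z,t)+C\eps\big(\av{|\lambda_v|^2+h}+|\eta^0|\big).
\]
We may now take the parameters $\nu_{x,t}$, $\eta^0(x)$ and the point $z=y(x,t)$. Apply \eqref{Lineq} to $\Xi^\eps$ and let $\eps\to0$ along a sequence. For $\hat\cH=E^0-\cL[\Xi]$ and a.e.\ $t$ we find
\begin{equation}\label{Hhat}
\hat\cH(t)\le\hat\cH^0+C\int_0^t\Big(\int R(y(x,t'),t')\,dx+\gamma\Big)dt' .
\end{equation}

\textbf{Step 4.} \emph{Return to the reference configuration.}
Let a hat denote evaluation of a field at $(y(x,t),t)$. Evaluation at $(\bar y(x,t),t)$ gives the barred quantity, so the two differ by at most $C|w|$. Moreover
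\[
d(\lambda_U,\hat\sU)\le Cd(\lambda_U,\bar U)+C|w|^2 .
\]
Indeed, near $\bar U$ the weight $h$ is bounded, and away from $\bar U$ we have $h\le Cd(\cdot,\bar U)$. Thus the integrand in time in \eqref{Hhat} is at most $C\Delta+C\|\eta^0-\bar\eta\|^2$. Next, the second formula for $I$ and the identity $I((\bar F,\bar v,\bar\theta)|\bar v,\bar U)=0$ give
\begin{multline*}
\cH-\hat\cH=\int\Big[(\hat u-\bar v)\cdot(v-\bar v)+(\hat S-\bar\Sigma):(F-\bar F)\\
+(\hat\vartheta-\bar\theta)(\eta^0-\bar\eta)-I\big((\bar F,\bar v,\bar\theta)\big|\hat u,\hat\sU\big)\Big]dx .
\end{multline*}
By \eqref{Iup} the last term is $O(|w|^2)$. Hence $|\cH-\hat\cH|\le C\|w\|\Delta^{1/2}+C\|\eta^0-\bar\eta\|^2$, and likewise $|\cH^0-\hat\cH^0|\le C\Delta^0$. Since $\bar\eta=\bar\eta^0$, \eqref{reieq} follows.

\textbf{Step 5.} \emph{Case} (R).
By mollification, $\zeta(t)\bar v$ is admissible in \eqref{momR}. We differentiate the second line of \eqref{H}, using $\partial_tF=\nabla v$, $\partial_t\bar v=\dv\bar\Sigma$ and $\partial_t\bar m=-\bar F:\partial_t\bar\Sigma-\bar\eta\,\partial_t\bar\theta-\bar v\cdot\partial_t\bar v$. The result is
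\[
\cH(t)\le\cH^0+\int_0^t\!\!\int\big(\av f+\sigma\,\partial_t\bar\theta\big)dx\,dt'+C\int_0^t\gamma\,dt',
\]
where now
\[
f=(\Sigma(\lambda_U)-\bar\Sigma):\partial_t\bar F-\partial_t\bar\Sigma:(\lambda_F-\bar F)-\partial_t\bar\theta\,(\eta(\lambda_U)-\bar\eta).
\]
Again (H3), \eqref{maxwell} and (T) give $|f|\le Cd(\lambda_U,\bar U)$, and \eqref{reieq} follows.
\end{proof}

\section{Uniqueness of Lipschitz solutions among dissipative measure-valued solutions}\label{s5}

It remains to bound $\cH$ from below. The first lemma supports $\psi$ by a function to which cut-off arguments apply.

\begin{lemma}\label{support}
Suppose that {\rm(Q)} or {\rm(P)} holds at $U_*$. Then there are $c>0$, a neighbourhood $\cN$ of $U_*$ and a function $G:\M\to\R$, of class $C^2$ near $F_*$, such that
\begin{equation}\label{supp}
\psi(F|\bar U)\ge G(F|\bar F)+c\,d(F,\bar F)\qquad\text{for all }F\in\cO,\ \bar U\in\cN .
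\end{equation}
Under {\rm(Q)} one can take $G\in\cQ$. Under {\rm(P)} one can take $G=a'\cdot\Phi$ with $a'\in\R^{19}$.
\end{lemma}

\begin{proof}
By \eqref{b2} we can add a constant to $\psi(\cdot,\theta_*)$ and obtain a function $W$ comparable to $h(F)$. Put
\[
b(F)=\frac{|F-F_*|^2}{1+|F-F_*|^2},
\]
so that $bW$ is comparable to $d(F,F_*)$. In Steps 1--4 we find $G$ with
\begin{equation}\label{supp0}
W(\cdot|F_*)\ge G(\cdot|F_*)+c\,bW\qquad\text{on }\cO .
\end{equation}

\textbf{Step 1.} Since $|F|\le CW^{1/p}$, we have $W(F|F_*)\ge\frac12W(F)$ wherever $W$ is large enough. On the remaining compact set, $|W(\cdot|F_*)|+bW\le Cb$. Thus
\begin{equation}\label{crude}
W(\cdot|F_*)\ge\tfrac12bW-Cb\qquad\text{on }\cO .
\end{equation}
If (P) holds, its two sides agree at $F_*$, so $DW(F_*)=D(a\cdot\Phi)(F_*)$. Hence $W(\cdot|F_*)\ge(a\cdot\Phi)(\cdot|F_*)+cb$. A convex combination of this and \eqref{crude}, with small weight on \eqref{crude}, proves \eqref{supp0}.

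In Steps 2--4 we assume (Q). Together with \eqref{crude}, it gives $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{Qstrong}
\la\mu,W(\cdot|F_*)\ra\ge2\kappa\la\mu,bW\ra
\end{equation}
for all $\mu\in\cY(F_*)$ with $\mu(\cO)=1$ and $\la\mu,W\ra<\infty$. Put $Z=(1-\kappa b)W$. Then $\frac12W\le Z\le W$ and $Z(\cdot|F_*)=W(\cdot|F_*)-\kappa bW$. We shall use the following one-sided form of (T):
\begin{equation}\label{Tprime}
\begin{gathered}
\text{if $f_n\to0$ in $C^2$ on a fixed ball about $F_*$ and $f_n\le o(1)W$ on $\cO$,}\\
\text{then $f_n(\cdot|F_*)\le o(1)\,bW$ on $\cO$.}
\end{gathered}
\end{equation}

\textbf{Step 2.} \emph{Jensen's inequality for $Z$ near $F_*$.}
For a small matrix $B$, let $T_BF=F+B$ in case (R) and $T_BF=(\mathrm{Id}+B)F$ in case (S). In case (S),
\[
\frac d{ds}W(T_{sB}F)=\tau(T_{sB}F,\theta_*):B(\mathrm{Id}+sB)^{-1},
\]
and in case (R) this derivative is $\Sigma(T_{sB}F,\theta_*):B$. By (H3) and Gronwall's inequality, $|W\circ T_B-W|\le C|B|W$. Since also $|b\circ T_B-b|\le C|B|$, we get
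\begin{equation}\label{ZT}
|Z\circ T_B-Z|\le C|B|\,W\qquad\text{on }\cO .
\end{equation}
Moreover $Z\circ T_B\to Z$ in $C^2$ near $F_*$ as $B\to0$. By \eqref{Tprime}, for all small $B$,
\[
(Z\circ T_B)(\cdot|F_*)\ge W(\cdot|F_*)-2\kappa bW .
\]
By \eqref{Qstrong}, $\la\mu,Z\circ T_B\ra\ge Z(T_BF_*)$ for all $\mu\in\cY(F_*)$ with $\mu(\cO)=1$; if $\la\mu,W\ra=\infty$ the left side is infinite. Composition with $T_B$ or its inverse preserves $\cQ$, so $T_B$ maps $\cY(F_*)$ onto $\cY(T_BF_*)$. It also preserves $\cO$. The points $T_BF_*$ fill a neighbourhood $N$ of $F_*$. Consequently
\begin{equation}\label{JZ}
\la\mu,Z\ra\ge Z(F)\qquad\text{for all $F\in N$ and $\mu\in\cY(F)$ with $\mu(\cO)=1$.}
\end{equation}

\textbf{Step 3.} \emph{Approximation from below}, as in \cite{Kri}.
Extend $Z$ by $+\infty$ outside $\cO$. By Lemma \ref{basic}, $Z_j=\min\{Z,j(1+|F|^p)\}$ is continuous on $\M$ and $Z_j\ge c|F|^p$. Let $G_j\in\cQ$ be its quasiconvex envelope. Then $0\le G_j\le G_{j+1}\le Z$. We claim that $G_j\to Z$ on $N$.

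Fix $F\in N$ and let $Q=(0,1)^3$. By (F2) there are $\varphi_j\in C_c^\infty(Q)$ with $\int_QZ_j(F+\nabla\varphi_j)\le G_j(F)+1/j$. Along a subsequence, $\varphi_j\rightharpoonup\varphi$ in $W^{1,p}_0(Q)$ and $F+\nabla\varphi_j$ generates a Young measure $(\mu_x)$. The average $\mu=\int_Q\mu_x\,dx$ belongs to $\cY(F)$, by (F3) and (F1). For each $k$,
\[
\la\mu,Z_k\ra\le\liminf_j\int_QZ_k(F+\nabla\varphi_j)\le\lim_jG_j(F).
\]
By monotone convergence, $\la\mu,Z\ra\le\lim_jG_j(F)\le Z(F)<\infty$. Hence $\mu(\cO)=1$, and \eqref{JZ} proves the claim. By Dini's theorem the convergence is locally uniform on $N$.

\textbf{Step 4.} \emph{Averaging.}
Let $\varrho_\delta$ be a standard mollifier on $\M$ supported in $\{|B|\le\delta\}$, and put
\[
f^\delta(F)=\int f(T_BF)\varrho_\delta(B)\,dB .
\]
Then $G_j^\delta\in\cQ$, and $G_j^\delta\le Z^\delta\le Z+C\delta W$ on $\cO$ by \eqref{ZT}. Fix a small closed ball about $F_*$. On it, $Z^\delta\to Z$ in $C^2$ as $\delta\to0$. For $F$ in this ball, the substitution $F'=T_BF$ writes $f^\delta(F)$ as the integral of $f(F')$ against the kernel
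\[
\varrho_\delta(F'-F)\quad\text{in case (R)},\qquad\varrho_\delta(F'F^{-1}-\mathrm{Id})(\det F)^{-3}\quad\text{in case (S)}.
\]
The kernel is smooth in $F$, and for small $\delta$ it vanishes when $F'$ is outside a compact subset of $N$. Hence, for fixed small $\delta$, $G_j^\delta\to Z^\delta$ in $C^2$ on the ball as $j\to\infty$.

We can therefore choose $\delta_n\to0$ and $j_n$ so that \eqref{Tprime} applies to $f_n=G_{j_n}^{\delta_n}-Z$. For large $n$, the function $G=G_{j_n}^{\delta_n}$ satisfies
\[
G(\cdot|F_*)\le Z(\cdot|F_*)+\tfrac\kappa2bW=W(\cdot|F_*)-\tfrac\kappa2bW .
\]
This is \eqref{supp0}.

\textbf{Step 5.} \emph{Moving the base point.}
Put $Y_\theta=\psi(\cdot,\theta)-G$. By \eqref{supp0}, $D^2Y_{\theta_*}(F_*)$ is positive definite. So there is $\rho>0$ such that $D^2Y_{\bar\theta}\ge c\,\mathrm{Id}$ on the ball $\{|F-F_*|\le2\rho\}\subset\cO$ whenever $|\bar\theta-\theta_*|\le\rho$. This proves \eqref{supp} for $F$ in that ball and $|\bar U-U_*|\le\rho$. Outside the ball, \eqref{supp0} gives $Y_{\theta_*}(F|F_*)\ge c\,h(F)$, while \eqref{b2} and \eqref{b3} give
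\[
|Y_{\bar\theta}(F|\bar F)-Y_{\theta_*}(F|F_*)|\le C|\bar U-U_*|\,h(F).
\]
Hence \eqref{supp} holds there too, if $\cN$ is small enough.
\end{proof}

From now on we assume one of the following.
\begin{itemize}
\item[(a)] (Q) holds at every point of $\cK$, and $(y,\nu)$ satisfies (G).
\item[(b)] $p\ge3$, (P) holds at every point of $\cK$, and $(y,\nu)$ satisfies (M).
\item[(c)] We are in case (S), $\det F/h(F)\to0$ as $\det F\to\infty$, (P) holds at every point of $\cK$, and $(y,\nu)$ satisfies (N).
\end{itemize}

\begin{lemma}[G\aa rding inequality]\label{garding}
Under {\rm(a)}, {\rm(b)} or {\rm(c)}, for a.e.\ $t$,
\begin{equation}\label{gard}
\int\av{\psi(\lambda_F|\bar U)}\,dx\ge c\int\av{d(\lambda_F,\bar F)}\,dx-C\big(\|w\|^2+\|w\|^p\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\av{\psi(\lambda_F|\bar U)}$ and $D=\av{d(\lambda_F,\bar F)}$. Jensen's inequality and \eqref{Vd} give $V(\nabla w)\le CD$.

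\textbf{Step 1.} \emph{Cases} (a) \emph{and} (b).
Let $U_*\in\cK$, and take $G$ and $\cN$ from Lemma \ref{support}. In both cases $G\in\cQ$ and $\av{G(\lambda_F)}\ge G(\nabla y)$ a.e. The function $g(\xi)=G(F_*+\xi|F_*)$ is in $\cQ$, vanishes at $0$, and satisfies $|g|\le CV$. Furthermore,
\[
|G(\bar F+\xi|\bar F)-g(\xi)|\le o(1)V(\xi)\qquad\text{as }\bar F\to F_*,
\]
uniformly in $\xi$. This follows from the continuity of $D^2G$ for small $\xi$, and from (F1) for the other $\xi$. Averaging \eqref{supp} and shrinking $\cN$, we obtain
\begin{equation}\label{loc}
\Psi\ge g(\nabla w)+cD\qquad\text{a.e.\ on }\{\bar U\in\cN\}.
\end{equation}

Finitely many of these neighbourhoods cover $\cK$, so the constants can be taken uniform. By uniform continuity there is $\ell\in(0,1)$ such that, for each $t$, $\bar U(\cdot,t)$ maps every cube $Q$ of side $\ell$ into one of them. Let $Q'$ be the concentric cube of side $(1-\eps)\ell$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $\chi=1$ on $Q'$ and $|\nabla\chi|\le C/(\eps\ell)$. By (F1),
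\[
0\le\int_Qg(\nabla(\chi w))\,dx\le\int_{Q'}g(\nabla w)\,dx+\int_{Q\setminus Q'}\big(CD+C_\eps V(w)\big)dx,
\]
with $C$ independent of $\eps$. By \eqref{loc},
\[
c\int_{Q'}D\,dx\le\int_{Q'}\Psi\,dx+\int_{Q\setminus Q'}\big(CD+C_\eps V(w)\big)dx .
\]
Integrate this over all positions of the centre of $Q$ in $\T^3$, and divide by $|Q'|$. We get
\[
(c-C\eps)\int D\,dx\le\int\Psi\,dx+C_\eps\int V(w)\,dx .
\]
Fix $\eps$ with $C\eps\le c/2$. The interpolation inequality $\|w\|_{L^p}^p\le\eps'\|\nabla w\|_{L^p}^p+C_{\eps'}\|w\|^p$, with $\eps'$ small, now gives \eqref{gard}.

\textbf{Step 2.} \emph{Case} (c).
Combine the inequalities \eqref{supp} by a partition of unity on $\cK$. This produces continuous coefficients $a_2$ and $a_3$ on $\cK$, the first matrix-valued and the second scalar, such that
\[
\Psi\ge cD+a_2(\bar U):\av{\cof(\lambda_F-\bar F)}+a_3(\bar U)\av{\det(\lambda_F|\bar F)} .
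\]
Since $|\Phi|\le Ch$, (T) bounds both averages by $CD$. At the cost of halving $c$, we may thus replace $a_2(\bar U)$ by a uniformly close smooth function $a(x,t)$. Likewise we may replace $a_3(\bar U)$ by $\beta(\bar y(x,t),t)$, with $\beta$ smooth on $\T_A\times[0,T]$. It suffices to bound the two resulting integrals by $\eps\int D\,dx+C_\eps\|w\|^2$ for every $\eps>0$.

By (N), $\av{\cof(\lambda_F-\bar F)}=\cof\nabla w$. The entries of this matrix are the divergences $\frac12\epsilon_{ijk}\epsilon_{\alpha\mu\kappa}\partial_\mu(w_j\partial_\kappa w_k)$. Hence $|\int a:\cof\nabla w\,dx|\le C\|w\|\|\nabla w\|$, which is enough.

For the determinant we suppress $t$. Piola's identity and \eqref{nocav} give
\[
\int\beta(\bar y)\cof\bar F:\nabla w\,dx=-\int\det\bar F\;\nabla\beta(\bar y)\cdot w\,dx,\quad
\int\beta(\bar y)\det\bar F\,dx=\int\beta(y)\av{\det\lambda_F}\,dx .
\]
Therefore
\begin{multline*}
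\int\beta(\bar y)\av{\det(\lambda_F|\bar F)}\,dx=\int\big(\beta(\bar y)-\beta(y)\big)\av{\det\lambda_F-\det\bar F}\,dx\\
-\int\det\bar F\,\big(\beta(y)-\beta(\bar y)-\nabla\beta(\bar y)\cdot w\big)dx .
\end{multline*}
The last integral is $O(\|w\|^2)$. In the other one, $|\beta(\bar y)-\beta(y)|\le C\min\{1,|w|\}$. The growth condition in (c), used where $h$ is large, gives
\[
|\det\lambda_F-\det\bar F|\le\eps\,d(\lambda_F,\bar F)+C_\eps\,d(\lambda_F,\bar F)^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

The temperature is handled by concavity alone. Put
\[
I_{\rm th}(U,\bar\theta)=e(U)-\bar\theta\eta(U)-\psi(F,\bar\theta)=-\int_{\bar\theta}^\theta(s-\bar\theta)\,\psi_{\theta\theta}(F,s)\,ds\ge0,
\]
so that
\begin{equation}\label{split}
I(\lambda|\bar v,\bar U)=\tfrac12|\lambda_v-\bar v|^2+I_{\rm th}(\lambda_U,\bar\theta)+\psi(\lambda_F|\bar U).
\end{equation}

\begin{lemma}\label{thermal}
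For $\bar U\in\cK$ and all $U$, \ $d(U,\bar U)\le C\big(I_{\rm th}(U,\bar\theta)+d(F,\bar F)\big)$.
\end{lemma}

\begin{proof}
By \eqref{b1} and \eqref{b2}, $h(U)\le C(I_{\rm th}+h(F))$. Fix a small $\rho>0$. If $|F-\bar F|\ge\rho$, then $h(F)\le Cd(F,\bar F)$ and the claim follows. Otherwise $F$ lies in a compact subset of $\cO$. There $h(F)\le C$, and the integral formula gives $I_{\rm th}\ge c\min\{1,|\theta-\bar\theta|^2\}$. Hence
\[
d(U,\bar U)\le C\min\{1,|U-\bar U|^2\}+CI_{\rm th}\le Cd(F,\bar F)+CI_{\rm th}.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, in case {\rm(R)} or {\rm(S)}, and let $r=0$. Let $(\bar y,\bar\theta)$ be a Lipschitz solution, and let $(y,\nu)$ be a dissipative measure-valued solution with $\eta^0\in L^2$. Suppose that one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds. Then
\[
\Delta(t)\le C\Delta^0\qquad\text{for a.e.\ }t\in(0,T),
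\]
where $C$ depends only on $\psi$, $(\bar y,\bar\theta)$, $T$, $C_0$ and an upper bound for $\sup_t\|y-\bar y\|$. In particular, if the two solutions have the same data, then almost everywhere
\[
y=\bar y,\qquad\nu=\delta_{(\bar F,\bar v,\bar\theta)},\qquad\sigma=0,\qquad\gamma=0 .
\]
\end{theorem}

\begin{proof}
Since $\|w\|$ is bounded and $p\ge2$, we have $\|w\|^p\le C\|w\|^2$. By \eqref{H}, \eqref{split} and Lemmas \ref{garding} and \ref{thermal},
\[
\cH(t)\ge c\Delta(t)-C\|w(t)\|^2 .
\]
Proposition \ref{rei} and Young's inequality then give
\[
\Delta(t)\le C\Delta^0+C\int_0^t\Delta\,dt'+C\|w(t)\|^2 .
\]
Finally, $\partial_tw=v-\bar v$ implies $\|w(t)\|^2\le\Delta^0+\int_0^t\Delta\,dt'$. Gronwall's inequality concludes the proof.
\end{proof}

\begin{remark}\label{compare}
(1) The setting of \cite[Theorem 5.1]{CGT} falls under (R) and (b). The growth conditions imposed there on $e$, $\eta$ and $\Sigma$ imply (H2) and (H3), positivity of the Hessian in the minors implies (P), and (M) is part of that framework. We ask for $\psi\in C^3$ where \cite{CGT} states $C^2$, but third derivatives are also needed for the quadratic remainder estimates there. We do not use the bound on the derivatives of $\psi$ with respect to the minors. Nor do we use the two-sided bound on $\psi$, whose lower half is incompatible with concavity in $\theta$.

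(2) The model \eqref{model} satisfies (H1)--(H3) in case (S), and (P) at every state. It falls under (c), and also under (a) and (b) with $p=3$ if $c_2>0$. In the latter case one may add any nonnegative $C^3$ quasiconvex function of cubic growth and still apply (a).
\end{remark}

The convexity hypothesis in (a) is sharp up to its strictness.

\begin{proposition}\label{nec}
Let $\theta_*>0$, and suppose that $\la\mu,\psi(\cdot,\theta_*)\ra<\psi(A,\theta_*)$ for some $\mu\in\cY(A)$ with $\mu(\cO)=1$. Then the constant solution $(Ax,\theta_*)$ shares its data with a dissipative measure-valued solution that satisfies {\rm(G)} and is not a Dirac mass.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $\la\mu,h\ra<\infty$. Since $\eta_\theta>0$, for small $\eps>0$ there is $\theta_\eps=\theta_*+O(\eps)$ with
\[
(1-\eps)\eta(A,\theta_\eps)+\eps\la\mu,\eta(\cdot,\theta_*)\ra=\eta(A,\theta_*).
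\]
Take $y=Ax$ and $\nu=(1-\eps)\delta_{(A,0,\theta_\eps)}+\eps\,\mu\otimes\delta_0\otimes\delta_{\theta_*}$. Then (G) holds and $\sigma=0$. The momentum balance holds with $C_0=0$, because the averaged stress is constant. Finally,
\[
\gamma=\eps\big(\psi(A,\theta_*)-\la\mu,\psi(\cdot,\theta_*)\ra\big)-(1-\eps)I_{\rm th}((A,\theta_\eps),\theta_*).
\]
The last term is $O(\eps^2)$, so $\gamma>0$ for small $\eps$.
\end{proof}

We close with a heat supply $r\in L^\infty(Q_T)$. As in \cite[Theorem 5.2]{CGT}, we then assume that $\nu$ is concentrated on $\{\lambda_\theta\ge\delta\}$ for some $\delta>0$. In \eqref{sg}, the quantities $E^0$ and $\eta^0$ are replaced by
\[
E^0+\int_0^t\!\!\int r\,dx\,dt'\qquad\text{and}\qquad n(x,t)=\eta^0(x)+\int_0^tr\av{1/\lambda_\theta}\,dt' .
\]
A Lipschitz solution now satisfies $\partial_t\bar\eta=r/\bar\theta$.

\begin{theorem}\label{heat}
Under these assumptions, with $r$ Lipschitz in case {\rm(S)}, the conclusions of Theorem \ref{main} hold. The constant now depends also on $r$ and $\delta$.
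\end{theorem}

\begin{proof}
Only Proposition \ref{rei} needs to be checked. Make the same two replacements in $\cH$, $\cL$, $\Lambda$ and $R$. In case (S), $\Lambda$ gains the term $\vartheta\,r\av{1/\lambda_\theta}$, which is linear in the fields, and the derivative of $\hat\cH$ gains $\int r\,dx$. So $f$ is replaced by $f+r(x,t)(1-\vartheta/\lambda_\theta)$.

Let $r^\sharp(z,t)$ be $r$ expressed in the spatial coordinates of $\bar y$, so that $\dot s=r^\sharp/\vartheta$. By the first equality in \eqref{Df}, the function $f+r^\sharp(1-\vartheta/\lambda_\theta)$ has vanishing value and gradient at $\sU$. It is bounded by $Ch$ on $\{\lambda_\theta\ge\delta\}$, and hence by $Cd(\lambda_U,\sU)$ there. On the same set,
\[
|(r-r^\sharp)(1-\vartheta/\lambda_\theta)|\le|r(x,t)-r^\sharp(z,t)|^2+Cd(\lambda_U,\sU).
\]
We add the first term on the right to $R$. It is Lipschitz in $(z,t)$, and at $z=y(x,t)$ it is at most $C|w|^2$. In case (R) the argument is the same with $r^\sharp=r$.

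Finally, $|1/\lambda_\theta-1/\bar\theta|\le Cd(\lambda_U,\bar U)^{1/2}$ on $\{\lambda_\theta\ge\delta\}$. Hence $\|n-\bar\eta\|^2\le C\Delta^0+C\int_0^t\Delta\,dt'$, and Step 4 again gives \eqref{reieq}.
\end{proof}

\appendix
\section{Global solutions from a spatial Galerkin approximation}\label{app}

We discretize the spatial velocity and transport the body by its flow, as is done for compressible fluids in \cite{FNP}. The approximate motions are compositions of $y^0$ with diffeomorphisms, so they keep $\det F>0$. No convexity in $F$ is needed.

\begin{theorem}\label{exist}
Assume {\rm(H1)--(H3)} in case {\rm(S)}, let $r=0$, and suppose that the range of $\eta(F,\cdot)$ does not depend on $F$. For all data of finite energy and every $T>0$ there is a dissipative measure-valued solution that satisfies {\rm(G)}. Moreover:
\begin{itemize}
\item[(i)] If $p\ge3$, it satisfies {\rm(M)}, and $\det\nabla y>0$ a.e.
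\item[(ii)] If $\det F/h(F)\to0$ as $\det F\to\infty$, and $\int g(y^0)\det\nabla y^0\,dx=\int_{\T_A}g\,dz$ for all $g\in C(\T_A)$, it satisfies {\rm(N)}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Theta(x,F)$ be the temperature at which $\eta(F,\Theta)=\eta^0(x)$. In this proof $e$ and $\tau$ are evaluated at $(F,\Theta(x,F))$. Put $k(x,F)=e-\eta^0(x)+C_1$. By Lemma \ref{basic}, for $C_1$ large, $k$ is comparable to $h(F,\Theta)$ and $k\ge c\,h(F)$. Also $\partial_Fk=\Sigma(F,\Theta)$. Set
\[
\kappa=\tfrac12|v|^2+k,\qquad j=v\otimes v-\tau,\qquad K^0=\int\kappa(x,\nabla y^0,v^0)\,dx .
\]
By (H3), $|j|\le C_0\kappa$ for some constant $C_0$.

\textbf{Step 1.} \emph{The scheme.}
Let $X_N$ be the space of trigonometric vector fields on $\T_A$ of degree at most $N$. For $u\in C([0,T];X_N)$ with flow $\mathcal X_t$, put $y=\mathcal X_t\circ y^0$. Then $v=u(y,t)$ and $\partial_tF=\nabla u(y,t)F$, and $\det F>0$ a.e. Along this motion,
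\begin{equation}\label{kt}
\partial_tk=\tau:\nabla u(y,t),\qquad\text{so that}\qquad k(x,F(x,t))\le k(x,\nabla y^0)\exp\Big(C\int_0^t\|\nabla u\|_\infty\Big).
\end{equation}
Define on $X_N$ the scalar product
\[
(\phi,\phi')_t=\int\phi(y)\cdot\phi'(y)\,dx+\frac1N\int_{\T_A}\phi\cdot\phi'\,dz .
\]
We look for $u$ such that, for all $\phi\in X_N$,
\begin{equation}\label{gal}
(u(t),\phi)_t=\int v^0\cdot\phi(y^0)\,dx+\int_0^t\!\!\int j:\nabla\phi(y)\,dx\,dt' .
\end{equation}

Given $u$, compute the scalar product and the right-hand side from $u$, and solve \eqref{gal} for a new field $\tilde u(t)$. The scalar product is bounded below by $N^{-1}$ times that of $L^2(\T_A)$. By \eqref{kt}, on a short time interval the map $u\mapsto\tilde u$ sends a suitable ball into a uniformly Lipschitz subset of that ball. It is continuous by \eqref{kt} and dominated convergence. Schauder's theorem gives a local solution, which is $C^1$ in time.

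The time derivative of the scalar product, evaluated on the pair $(u,u)$, is $2\int v\otimes v:\nabla u(y)\,dx$. Differentiating \eqref{gal} and taking $\phi=u(t)$, we find
\[
\frac d{dt}\frac12(u,u)_t=-\int\tau:\nabla u(y)\,dx=-\frac d{dt}\int k\,dx .
\]
At $t=0$, \eqref{gal} and the Cauchy--Schwarz inequality give $(u,u)_0\le\|v^0\|^2$. Hence
\begin{equation}\label{en}
\int\kappa(x,F,v)\,dx+\frac1{2N}\int_{\T_A}|u|^2\,dz\le K^0 .
\end{equation}
The local existence time depends only on $N$ and this bound, so the solution extends to $[0,T]$. We denote it by $u_N,y_N,F_N,v_N$.

\textbf{Step 2.} \emph{The limit.}
By \eqref{en}, $y_N-Ax$ is bounded in $W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;W^{1,p})$. Along a subsequence, $y_N\to y$ in $C([0,T];L^2)$, $y_N(t)\rightharpoonup y(t)$ in $W^{1,p}$ for every $t$, and $(F_N,v_N)$ generates a Young measure with barycentre $(\nabla y,\partial_ty)$. This measure is concentrated on $\cO\times\R^3$, because $h(F_N)$ is bounded in $L^1$. Let $\nu$ be its image under $(F,v)\mapsto(F,v,\Theta(x,F))$. Then $\sigma=0$ and $\gamma=K^0-\int\av\kappa\,dx$.

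Take continuous functions $\chi_l:\R\to[0,1]$, equal to $1$ below $l$ and to $0$ above $l+1$. Extended by zero outside $\cO$, the functions $\chi_l(\kappa)\kappa$ and $\chi_l(\kappa)j$ are bounded Carath\'eodory integrands. Their weak limits are therefore represented by $\nu$. By \eqref{en},
\[
\gamma_l(t):=K^0-\int\av{\chi_l(\kappa)\kappa}\,dx\ge0\qquad\text{a.e.},
\]
and $\gamma_l\downarrow\gamma$. Thus $\gamma\ge0$, and $\av{|\lambda_v|^2+h}\in L^\infty(0,T;L^1)$.

Let $\phi\in C_c^1([0,T);X_M)$ and $N\ge M$. Then \eqref{gal} and \eqref{en} give
\[
\int v^0\cdot\phi(y^0,0)\,dx+\iint_{Q_T}\big(v_N\cdot\partial_t\phi(y_N,t)+j_N:\nabla\phi(y_N,t)\big)=O(N^{-1/2}).
\]
The term containing $\partial_t\phi$ converges, as a product of a weakly and a strongly convergent sequence. For the other term, $|(1-\chi_l(\kappa))j|\le C_0(\kappa-\chi_l(\kappa)\kappa)$ yields
\[
\limsup_{N\to\infty}\Big|\iint_{Q_T}\big(j_N:\nabla\phi(y_N,t)-\av{\chi_l(\kappa)j}:\nabla\phi(y,t)\big)\Big|\le C_0\int_0^T\|\nabla\phi\|_\infty\gamma_l\,dt .
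\]
Letting $l\to\infty$ proves \eqref{momS} for these $\phi$. They are dense in $C^1$, so \eqref{momS} holds for all test functions.

\textbf{Step 3.} \emph{Condition} (G).
Let $G\in\cQ$. Replacing $G$ by $\max\{G,-l\}+l$ and letting $l\to\infty$, we may assume $G\ge0$. Put $G_l=\min\{G,l\}$, fix $0\le\zeta\in C(\T^3)$, and set
\[
\omega(t)=\sup_l\,\liminf_{N\to\infty}\int\zeta\,G_l(F_N(t))\,dx .
\]
Fix $t$ with $\omega(t)<\infty$, and choose $N_l\uparrow\infty$ with $\int\zeta\,G_l(F_{N_l}(t))\,dx\le\omega(t)+1/l$. A subsequence of $F_{N_l}(t)$ generates a Young measure $(\mu_x)$, and $\int\zeta\la\mu_x,G_{l'}\ra\,dx\le\omega(t)$ for every $l'$. Monotone convergence and (F3) give $\omega(t)\ge\int\zeta\,G(\nabla y(t))\,dx$. By Fatou's lemma and monotone convergence, for every interval $(t_1,t_2)\subset(0,T)$,
\[
\int_{t_1}^{t_2}\!\!\int\zeta\av G\,dx\,dt=\sup_l\lim_{N\to\infty}\int_{t_1}^{t_2}\!\!\int\zeta\,G_l(F_N)\,dx\,dt\ge\int_{t_1}^{t_2}\omega\,dt\ge\int_{t_1}^{t_2}\!\!\int\zeta\,G(\nabla y)\,dx\,dt .
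\]
This proves (G).

\textbf{Step 4.} \emph{The minors.}
If $p\ge3$, (G) applied to the components of $\pm\Phi$ gives (M). In particular $\det\nabla y=\av{\det\lambda_F}>0$, which proves (i). For any $p\ge2$, (G) gives the cofactor identity in (N). Under the assumptions of (ii), the hypothesis on $y^0$, applied to the function $g(\mathcal X_t)\det\nabla\mathcal X_t$, gives
\[
\int g(y_N)\det F_N\,dx=\int_{\T_A}g(\mathcal X_t)\det\nabla\mathcal X_t\,dz=\int_{\T_A}g\,dz .
\]
The sequence $\det F_N$ is equi-integrable by \eqref{en}. We can therefore pass to the limit for $g$ in a countable dense set, and \eqref{nocav} follows.
\end{proof}

For the model \eqref{model} the range of $\eta(F,\cdot)$ is $\R$, so Theorem \ref{exist} applies. By Theorem \ref{main}, the solution it produces from the data of a Lipschitz solution coincides with that solution for as long as the latter exists.

\begin{thebibliography}{99}

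\bibitem{Ball} J.~M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{CGT} C. Christoforou, M. Galanopoulou and A.~E. Tzavaras, Measure-valued solutions for the equations of polyconvex adiabatic thermoelasticity, \emph{Discrete Contin. Dyn. Syst.} 39 (2019); arXiv:1808.08382.

\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{Daf79} C.~M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{Daf86} C.~M. Dafermos, Quasilinear hyperbolic systems with involutions, \emph{Arch. Rational Mech. Anal.} 94 (1986), 373--389.

\bibitem{DST} S. Demoulini, D.~M.~A. Stuart and A.~E. Tzavaras, Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 927--961.

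\bibitem{DiP79} R.~J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{DiP85} R.~J. DiPerna, Measure-valued solutions to conservation laws, \emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{EL} T. Eiter and R. Lasarzik, Existence of energy-variational solutions to hyperbolic conservation laws, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{GKV} M. Galanopoulou, K. Koumatos and A. Vikelis, Weak-strong uniqueness for measure-valued solutions to the equations of quasiconvex adiabatic thermoelasticity, \emph{Comm. Partial Differential Equations} 47 (2022); arXiv:2109.15151.

\bibitem{KP} D. Kinderlehrer and P. Pedregal, Gradient Young measures generated by sequences in Sobolev spaces, \emph{J. Geom. Anal.} 4 (1994), 59--90.

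\bibitem{KS} K. Koumatos and S. Spirito, Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions, \emph{Comm. Pure Appl. Math.} 72 (2019), 1288--1320.

\bibitem{KTV} K. Koumatos, A.~E. Tzavaras and A. Vikelis, An energy-conserving variational scheme for adiabatic thermoelasticity with convex stored energy, arXiv:2611.41661.

\bibitem{KV} K. Koumatos and A. Vikelis, $\mathcal A$-quasiconvexity, G\aa rding inequalities and applications in PDE constrained problems in dynamics and statics, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:2005.12803.

\bibitem{Kri} J. Kristensen, A necessary and sufficient condition for lower semicontinuity, \emph{Nonlinear Anal.} 120 (2015), 43--56.

\bibitem{LeF} P.~G. LeFloch, A theory of nonlinear relativistic elastodynamics with shocks, cavitation, and rank loss, arXiv:2611.40066.

\bibitem{MT} A. Miroshnikov and A.~E. Tzavaras, A variational approximation scheme for radial polyconvex elasticity that preserves the positivity of Jacobians, \emph{Commun. Math. Sci.} 10 (2012); arXiv:1408.0541.

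\bibitem{Mul} S. M\"uller, Variational models for microstructure and phase transitions, in \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{Ped} P. Pedregal, Jensen's inequality in the calculus of variations, \emph{Differential Integral Equations} 7 (1994), 57--72.

\bibitem{PS} K.~A. Pericak-Spector and S.~J. Spector, Nonuniqueness for a hyperbolic system: cavitation in nonlinear elastodynamics, \emph{Arch. Rational Mech. Anal.} 101 (1988), 293--317.

\bibitem{Wag} D.~H. Wagner, Symmetric-hyperbolic equations of motion for a hyperelastic material, \emph{J. Hyperbolic Differ. Equ.} 6 (2009), 615--630.

\end{thebibliography}

\end{document}
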